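\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\II}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathfrak J}
\newcommand{\vv}{\mathbf v}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bubbling along boundary minimal submanifolds]
{A short proof of bubbling along boundary minimal submanifolds
near high critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$ be a smooth bounded domain, and let $K$ be a closed
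non-degenerate minimal submanifold of $\pa\Omega$ of dimension $k\le n-7$.
Suppose that the curvatures of $\pa\Omega$ in the directions tangent to $K$
have negative sum. Deng, Mahmoudi and Musso proved that, for a sequence
$\e\to0^+$, the Dirichlet problem for $\Delta u+u^{\frac{n-k+2}{n-k-2}-\e}=0$
has positive solutions whose energy concentrates on $K$. We give a short,
self-contained proof. Pohozaev identities on the normal fibres replace the
high order expansion of the Laplacian, and the small eigenvalues of the
linearized operator are found by differentiating the equation. The values
of $\e$ obtained have density one at $0$.
\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

Let $\Omega\subset\R^n$ be a smooth bounded domain. The Lane--Emden--Fowler
problem
\[
\Delta u+u^q=0,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\pa\Omega
\]
is solved by minimization when $1<q<\frac{n+2}{n-2}$. From the critical
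exponent on, the answer depends on the domain. There is no solution if $\Omega$
is star-shaped \cite{Po}. Nontrivial homology with $\mathbb Z_2$ coefficients
produces one at the critical exponent \cite{BC}, but not at all larger
exponents \cite{Pa}. We are concerned with exponents just below the critical
exponent of dimension $n-k$:
\begin{equation}\label{P}
\Delta u+u^{\frac{n-k+2}{n-k-2}-\e}=0,\quad u>0\ \text{ in }\Omega,
\qquad u=0\ \text{ on }\pa\Omega .
\end{equation}

For $k=0$, least energy solutions blow up at a point determined by Green's
function, see \cite{Han,Rey}. For $k=1$, del Pino, Musso and Pacard \cite{dMP}
found solutions that blow up along a closed geodesic of $\pa\Omega$. Deng,
Mahmoudi and Musso \cite{DMM} extended this to every $k$. Related
constructions for a Neumann problem and on closed manifolds are in
\cite{dMM,DMP}.

To state the result, let $K$ be a closed embedded minimal submanifold of
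$\pa\Omega$ of dimension $k\ge1$, with normal bundle $NK$ in $\pa\Omega$. Its
Jacobi operator $\JJ$ is minus the linearization of the mean curvature vector
in $\pa\Omega$, so that $\int_K\langle\JJ\Phi,\Phi\rangle$ is the second
variation of volume. One calls $K$ \emph{non-degenerate} if $\ker\JJ=0$. Let
$\nu$ be the inner unit normal of $\pa\Omega$, and put
$H_{aa}=-e_a\cdot\nabla_{e_a}\nu$ for an orthonormal basis $(e_a)$ of $T_yK$.
We write $S_{n-k}$ for the best Sobolev constant of $\R^{n-k}$ and $\delta_K$
for the volume measure of $K$.

\begin{theorem}\label{main}
Let $K$ be a non-degenerate minimal submanifold of $\pa\Omega$ as above.
Suppose that $n-k\ge7$ and that $\sum_{a=1}^kH_{aa}<0$ on $K$. Then there is a
set $\mathcal G\subset(0,1)$, with $|(0,s)\setminus\mathcal G|\le Cs^2$ for
$0<s<1$, such that \eqref{P} has a solution $u_\e$ for every
$\e\in\mathcal G$, and
\[
|\nabla u_\e|^2\rightharpoonup S_{n-k}^{\frac{n-k}2}\,\delta_K
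\qquad\text{as }\e\to0,\ \e\in\mathcal G .
\]
In particular this holds along a sequence $\e_j\to0$.
\end{theorem}

This is Theorem 1 of \cite{DMM}, together with a bound on the excluded set
that comes out of the proof. On each fibre normal to $K$, the solution is
close to a standard bubble in dimension $N=n-k$. Its width is of order
$\e^{(N-1)/(N-2)}$ and its distance to $\pa\Omega$ is of order $\e$.

These scales are those of \cite{dMP,DMM}. We also keep the general plan of
\cite{DMM}, which goes back to \cite{MM,MMa}: approximate to a high order,
invert the linearization away from resonances, and apply the contraction
principle. No result of those papers is used. Three observations shorten the
argument.

First, the solvability conditions need not be computed by expanding the
solution. We test the equation against derivatives of the approximate solution
itself. The cancellations are then exact Pohozaev identities, and it is enough
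to know the solution up to a small \emph{relative} error. The mean curvature
appears directly, and the curvature tensor is never used. Pohozaev identities
play a similar role in finite-dimensional reductions, see \cite{PWY}.

Second, we move the bubble by diffeomorphisms of $\overline\Omega$ and measure
all errors with one global weight. A single induction step then gives every
order of approximation on the whole domain, with no gluing and no parameter
for the unstable direction.

Third, the approximate kernel of the linearized operator consists of
derivatives of the approximate solution, one of them with respect to $\e$. So
the operator is computed on it by differentiating the equation. The Jacobi
operator arises as a second inner variation, as it does for the Allen--Cahn
energy \cite{Le,Ga}. Resonances are then avoided by showing that small
eigenvalues move with $\e$. This last idea is due to Malchiodi and Montenegro
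\cite{MM}; see also \cite{MMa,PPS}.

Section \ref{s:set} fixes coordinates and weights, and Section \ref{s:app}
constructs the approximate solutions. Section \ref{s:ex} deduces Theorem
\ref{main} from a spectral gap, which is proved in Section \ref{s:lin}. The
Appendix contains the estimates that rely on Green's function.

\section{Setting up the problem in Fermi coordinates}\label{s:set}

\subsection{Notation and conventions}
Put
\[
N=n-k\ge7,\qquad \gamma=\frac{N-2}2,\qquad p=\frac{N+2}{N-2},\qquad q=p-\e .
\]
Unless stated otherwise, $a,b$ run from $1$ to $k$ and $i,j,l$ from $1$ to
$N$, and repeated coordinate indices are summed. The parameter $\e$ is always
small. Constants $c,C>0$ do not depend on $\e$, and $\simeq$ means comparable
up to such constants. We write $X\lesssim Y$ for $X\le C|\log\e|^CY$.

The bubble $U(\xi)=\alpha_N(1+|\xi|^2)^{-\gamma}$, where
$\alpha_N=(N(N-2))^{\gamma/2}$, solves $\Delta U+U^p=0$ in $\R^N$, and
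\begin{equation}\label{kappa}
\int\pa_iU\pa_jU=\kappa\delta_{ij},\qquad
\int\frac{U^{p+1}}{p+1}=\gamma\kappa,\qquad\text{where }N\kappa=S_N^{N/2}.
\end{equation}
The form $\int|\nabla\zeta|^2-pU^{p-1}\zeta^2$ on $D^{1,2}(\R^N)$ has index
one, and its kernel is spanned by $Z_0=\xi\cdot\nabla U+\gamma U$ and the
$Z_j=\pa_jU$, see \cite{Rey,BE}. Let $Z_*$ be the radial, exponentially
decaying ground state: $(\Delta+pU^{p-1})Z_*=\Lambda Z_*$ with $\Lambda>0$.
Then
\begin{equation}\label{nondeg}
\int|\nabla\zeta|^2>\int pU^{p-1}\zeta^2\quad\text{if }0\ne\zeta\in D^{1,2}
\text{ and }\int\zeta Z_j=0\text{ for }j=0,\dots,N,* .
\end{equation}
The last integrals converge by Hardy's inequality, since $|\xi|Z_j\in L^2$ for
$N\ge7$.

With $\beta=2\alpha_N^2(N-2)^2\int_{\R^{N-1}}(1+|x'|^2)^{-N}dx'$, define the
scales $\delta,\rho,\eta$ by
\begin{equation}\label{scales}
\beta\delta^{N-2}=\kappa\gamma^2\e,\qquad\rho=\e\delta,\qquad\eta=\sqrt\delta .
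\end{equation}
For a function $f$ on $\R^N$ we write
$f_\rho(x)=\rho^{-\gamma}f((x-\e e_N)/\rho)$, and likewise for other widths.
Throughout, $\xi=(x-\e e_N)/\rho$. Finally, let
\[
\ell_0=-\gamma^2\Big/\sum_aH_{aa}.
\]
By hypothesis this is a positive function on $K$.

\subsection{Local coordinates and the metric}
Let $\Phi$ be a small section of $NK$, and let $\ell$ be a function on $K$
close to $\ell_0$. The points $y_\Phi=\exp^{\pa\Omega}_y\Phi(y)$ form a
submanifold $K_\Phi$. Let $I_\Phi:N_yK\to N_{y_\Phi}K_\Phi$ be the isometric
factor in the polar decomposition of the orthogonal projection. For
$x=(x',x_N)\in N_yK\times[0,\infty)$ set
\[
\Upsilon_{\Phi,\ell}(y,x)=z+\ell x_N\nu(z),\qquad
z=\exp^{\pa\Omega}_{y_\Phi}(\ell I_\Phi x').
\]
We use $\Upsilon_{0,\ell_0}$ to identify a small fixed tube
$T=\{|x|\le r_0,\ x_N\ge0\}$ with a neighbourhood of $K$ in
$\overline\Omega$. Charts of $K$ and orthonormal frames of $NK$ give
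coordinates $(y^a,x_i)$ on $T$. We fix a cut-off $\chi(|x|)$, equal to $1$
near $0$ and supported in $|x|<r_0$.

The map $\Upsilon_{\Phi,\ell}$ is close to the identity. We extend it from $T$
to a diffeomorphism $F$ of $\overline\Omega$ by interpolating with the
identity in a larger tube, using a fixed cut-off: the component in $\pa\Omega$
is interpolated along geodesics, and the distance to $\pa\Omega$ linearly. Let
$g_0$ be the Euclidean metric and $g=F^*g_0$. Problem \eqref{P} is equivalent
to the same problem for $\Delta_g$.

Since $x'$ consists of rescaled normal coordinates of $\pa\Omega$, we have
\begin{equation}\label{metric}
g^{ij}=\ell^{-2}\delta_{ij},\qquad g^{ai}=0,\qquad
\pa_lg^{ij}=0\ \ (l<N)\qquad\text{on }K=\{x=0\}.
\end{equation}
Write $dv_g=J\,dx\,dy$, where $dy$ is the fixed volume measure of $K$. On $K$
we have $J=\ell^NJ_K$, with $J_K$ the Jacobian of $y\mapsto y_\Phi$. Put
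\[
\HH_l=\tfrac12g^{ab}\pa_lg_{ab}\big|_{x=0}.
\]
This is the tangential divergence of the normal field $\pa_l$ along $K_\Phi$,
that is, minus its product with the mean curvature vector. Hence, up to
quadratic terms in $(\Phi,\ell-\ell_0)$ and their derivatives,
\begin{equation}\label{H}
(\HH_l)_{l<N}=\ell_0\,\JJ\Phi,\qquad
\HH_N=\gamma^2\ell/\ell_0+\mathcal C\Phi ,
\end{equation}
where $\mathcal C$ is a fixed linear differential operator.

\subsection{Weighted estimates}
Let $\theta=\dist(\cdot,\pa\Omega)$, and define on $\overline\Omega$
\[
r=\rho+\dist(\cdot,\{x=\e e_N\}),\qquad h=\rho^\gamma r^{2-N},\qquad
w=\frac{\e}{\e+r}\,h .
\]
On $T$ we have $r\simeq\rho(1+|\xi|)$, $|x|\le C(\e+r)$ and $h\simeq U_\rho$.
The weight $w$ accounts for the faster decay caused by the boundary. On each
fibre of $T$,
\begin{equation}\label{int}
\int h^2r^s\,dx\le C\rho^{s+2}\quad(s<3),\qquad
\int_{x_N=0}w^2r^{s-2}\,dx'\le C\e^s\quad(s=0,1).
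\end{equation}

All our functions depend on $\e$. We allow them to depend also on an auxiliary
parameter $t\in[0,1]$, which is used only in Section \ref{ss:it}. Extend
$R=x_i\pa_i$ from $T$ to a smooth field on $\overline\Omega$ tangent to
$\pa\Omega$. The \emph{admissible fields} are
\[
D=\e\pa_\e+R,\qquad\pa_t,
\]
and the fixed smooth fields on $\overline\Omega$, tangent to $\pa\Omega$, which
on $T$ are combinations of the $\pa_a$ and the $x_i\pa_j-x_j\pa_i$ ($i,j<N$)
with coefficients depending only on $y$. None of them moves the centre of the
bubble. For instance,
\begin{equation}\label{DU}
D\xi=-\frac{\xi}{N-2},\qquad DU_\rho=-\gamma U_\rho-\frac{(Z_0)_\rho}{N-2}.
\end{equation}

Fix $\alpha=(p-1)/2$. For a weight $\omega$ built from $\e$ and $r$, we write
$f=O_m(\omega)$ if, for every product $\DD$ of admissible fields,
\[
\|(\DD f)(z+r(z)\,\cdot\,)\|_{C^{m,\alpha}}\lesssim\omega(z)
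\qquad\text{uniformly in $z$ and $t$.}
\]
The norm is taken on the part of a small fixed ball that lies in the rescaled
domain, and the constants may depend on $\DD$. We abbreviate $O_0$ to $O$. For
a smooth function or tensor on $K$ or $\overline\Omega$, we write
$f=\OO(\sigma)$ if all its derivatives with respect to the space variables,
$\log\e$ and $t$ are $\lesssim\sigma$. Thus $g-g_0=\OO(\sigma)$ if
$\Phi,\ell-\ell_0=\OO(\sigma)$ and $\sigma$ is a positive power of $\e$.
\emph{Both kinds of estimate may therefore be differentiated.}

We use the following rules without comment.
\begin{itemize}
\item Weights multiply under products. A vector field of class $\OO(1)$ maps
$O_m(\omega)$ to $O_{m-1}(\omega/r)$, because its commutators with admissible
fields are again $\OO(1)$.
\item If $f=\OO(1)$, then $f-f|_{x=0}=O_m(\e+r)$ and
$f-f|_{x=\e e_N}=O_m(r)$ on $T$.
\item If $f=O(\omega)$, then $\int\chi f\,dx=\OO(\int\omega\,dx)$, and
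similarly on $\{x_N=0\}$. Indeed
$\e\pa_\e\int\chi f\,dx=\int(D+N)(\chi f)\,dx$.
\end{itemize}
From now on $\Phi,\ell-\ell_0=\OO(\eta)$. The next lemma is proved in the
Appendix.

\begin{lemma}\label{green}
Let $G_g$ be the Dirichlet inverse of $-\Delta_g$, and let $\omega=w$ or
$\omega=h$. If $f=O_1(\omega/r^2)$, then $G_gf=O_3(\omega)$.
\end{lemma}

\subsection{The Laplacian in coordinates}
Put $A^{ij}=Jg^{ij}$. On $T$ we have
\begin{equation}\label{lap}
\Delta_g=g^{ij}\pa_{ij}+\mathcal L,\qquad
J\Delta_g=\pa_i(A^{ij}\pa_j\,\cdot\,)+\mathcal E .
\end{equation}
The operators $\mathcal L$ and $\mathcal E$ have $\OO(1)$ coefficients, and
each of their terms contains at most one $x$-derivative. In $\mathcal E$, the
terms that contain one have coefficients vanishing on $K$, by \eqref{metric}.
Since $(\e+r)w=\e h$, it follows that
\begin{equation}\label{lap2}
\Delta_gf=\ell^{-2}\Delta_xf+O_1(\e h/r^2),\qquad
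\mathcal Ef=O(\e h/r)\qquad\text{if }f=O_3(w).
\end{equation}

\section{Construction of approximate solutions}\label{s:app}

\subsection{A linear problem}
Let $\chi_0\ge0$ be a radial cut-off on $\R^N$, equal to $1$ near $0$ and
supported in $|\xi|<1/2$. Put $\chi_\e=\chi_0(\delta\xi)$ and
\[
B_0=\ell_0^{-\gamma}U_\rho,\qquad V_0=\chi pB_0^{p-1},\qquad
L_0=\Delta_{g_0}+V_0,\qquad\Xi_j=\rho^{-2}(\chi_0Z_j)_\rho .
\]

\begin{lemma}\label{linear}
For every $f=O_1(w/r^2)$ there are $\phi=O_3(w)$, vanishing on $\pa\Omega$, and
coefficients $c_j(y)=\OO(1)$ such that
$L_0\phi=f+\sum_{j=0}^Nc_j\Xi_j+O_1(\delta w/r^2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{green}, $V_0G_{g_0}f=O_1(\rho^2w/r^4)$. Write
$\chi_\e V_0G_{g_0}f=(\ell_0\rho)^{-2}\hat f_\rho$, so that
$|\hat f|\lesssim(1+|\xi|)^{-N-2}$. For each $y$ consider the problem
\begin{equation}\label{fibre}
(\Delta+pU^{p-1})v=\hat f+\sum_{j=0}^N\hat c_j\chi_0Z_j\ \text{ in }\R^N,
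\qquad\nabla v(0)=0,\qquad\lim_{|\xi|\to\infty}v/U=0 .
\end{equation}
Under stereographic projection the left side is
$\frac4{N(N-2)}U^p(\Delta_{S^N}+N)(v/U)$, and $\hat f/U^p$ is bounded. The
kernel of $\Delta_{S^N}+N$ is spanned by the $Z_j/U$. So the Fredholm
alternative determines the $\hat c_j$ and gives $v/U\in C^1(S^N)$, and the two
normalizations make $v$ unique. In particular $v$ does not depend on the frame
of $NK$, and $|v|\lesssim(1+|\xi|)^{1-N}$. Schauder estimates give the
corresponding scaled $C^{3,\alpha}$ bounds.

In the variables $(y,\xi,\e,t)$, an admissible field combines derivatives in
the parameters, rotations and $\xi\cdot\nabla$. It preserves the two
normalizations. Applying it to \eqref{fibre} gives a problem of the same form.
The extra terms are multiples of $\Delta v$, of $(\xi\cdot\nabla U^{p-1})v$
and of compactly supported functions, and they all decay like $|\xi|^{-N-2}$.
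By difference quotients and induction, $\hat c_j=\OO(1)$ and
$v_\rho=O_3(\rho h/r)$.

Take $\phi=-G_{g_0}f+\chi_\e v_\rho$ and $c_j=\ell_0^{-2}\hat c_j$. On the
support of $\chi_\e$ we have $h\simeq w$, so the error from \eqref{lap2} is
$O_1(\e w/r^2)$. The errors due to $\chi_\e$ are supported in $r\ge c\e$,
where $\rho/r\le C\delta$. They are therefore $O_1(\delta w/r^2)$.
\end{proof}

\subsection{The ansatz and its error}
The unknown is $\vv=(\Phi,\ell-\ell_0,\mu-1,\phi)$, where $\mu$ is a function
on $K$ and $\phi$ is a function on $\overline\Omega$ vanishing on
$\pa\Omega$. We say that $\vv$ has \emph{order $\sigma$} if its first three
entries are $\OO(\sigma)$ and $\phi=O_3(\sigma w)$. For $\vv$ of order $\eta$
set
\[
B=\ell^{-\gamma}U_{\rho\mu},\qquad W=G_g(\chi B^p),\qquad u=W+\phi,\qquad
S(\vv)=\Delta_gu+u^q .
\]
Thus $W$ is a projected bubble, as in \cite{BC,Rey}. The aim of this section
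is the following result.

\begin{proposition}\label{approx}
For every $M$ there is $\vv$ of order $\delta$ with $S(\vv)=O_1(\e^Mw/r^2)$.
\end{proposition}

We first describe $W$. Let $\bar B(y,x)=B(y,x',-x_N)$. The reflection commutes
with admissible fields, so the mean value theorem gives $B-\bar B=O_3(w)$. Also
$\bar B^p=O_1(\delta^2w/r^2)$ and $-\ell^{-2}\Delta_xB=B^p$. By \eqref{lap2}
and Lemma \ref{green},
\begin{equation}\label{W}
W=\chi(B-\bar B)+O_3(\delta^2w+\e h).
\end{equation}
In particular $W=O_3(w)$, and $W=B+O_3(rh/\e)$ on $T$. The powers of $u$ are
controlled by the next lemma, also proved in the Appendix.

\begin{lemma}\label{power}
If $\vv$ has order $\eta$, then $u\ge cw\min(1,\theta/r)$. Moreover
$u^{q-1}=O(\rho^2/r^4)$, and $u^q$ and $u^q\log u$ are $O_1(\rho^2w/r^4)$.
\end{lemma}

It follows that
\begin{equation}\label{uq}
u^q=\chi B^p+V_0\phi+O_1(\delta w/r^2).
\end{equation}
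Indeed, where $r\ge\eta\e$ we have $\rho^2/r^2\le\delta$ and
$\rho^2/(\e r)\le\delta$, so each term of \eqref{uq} is $O_1(\delta w/r^2)$.
Where $r\le\eta\e$, \eqref{W} gives $u=B(1+\phi/B+O_3(\delta))$ with
$\phi/B=O_3(\eta)$, and \eqref{uq} is Taylor's formula. Since
$g-g_0=\OO(\eta)$, we conclude that
\begin{equation}\label{S}
S(\vv)=L_0\phi+O_1(\delta w/r^2)\qquad\text{for every $\vv$ of order }\eta .
\end{equation}

If $\phi=O_3(\delta w)$, then $u=B+O_3(rh/\e)$ on $T$, because
$r/\e\ge\delta$. In that case \eqref{kappa}, \eqref{int} and \eqref{uq} give,
for any $f=\OO(1)$,
\begin{equation}\label{mom}
\begin{split}
\int\chi f\,\pa_iu\,\pa_ju\,dx&=\kappa\ell^{2-N}\delta_{ij}f(y,0)+\OO(\delta),\\
\int\chi f\,\frac{u^{q+1}}{q+1}\,dx&=\gamma\kappa\ell^{-N}f(y,0)+\OO(\delta).
\end{split}
\end{equation}

\subsection{The Pohozaev identities}
Define a section $P(\vv)$ of $NK\oplus\R^2$ by
\[
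P_l=\int\chi S\,\pa_lu\,J\,dx\quad(1\le l\le N),\qquad
P_0=\frac1\e\int\chi S\,(Ru+\gamma u)\,J\,dx .
\]
A direct estimate would only give $P=\OO(\delta/\rho)$. Integration by parts
does much better.

\begin{lemma}\label{poho}
There are a fixed linear isomorphism $\mathcal A$ of $C^\infty(K;NK\oplus\R^2)$
and a linear map $\mathcal B$, depending only on $\e$ and sending $O_3(w)$ to
$\OO(1)$, such that
\begin{equation}\label{Pexp}
P(\vv)=\mathcal A(\Phi,\ell-\ell_0,\mu-1)+\mathcal B\phi+\OO(\delta)
\qquad\text{for every $\vv$ of order }\eta .
\end{equation}
\end{lemma}

\begin{proof}
For a symmetric matrix $\mathsf a=\OO(1)$ and a function $\mathsf b=\OO(1)$, put
\[
\II[\mathsf a,\mathsf b]=\int\chi\Big(\frac12\mathsf a^{ij}\pa_iu\,\pa_ju
-\mathsf b\frac{u^{q+1}}{q+1}\Big)dx,\qquad
\mathsf S=\pa_i(\mathsf a^{ij}\pa_ju)+\mathsf bu^q .
\]
Integrate by parts in $x$, using $u=0$ on $\{x_N=0\}$ and
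$\gamma(q+1)=N-\gamma\e$. This gives
\begin{align}
\int\chi\,\mathsf S\,\pa_lu\,dx&=\II[\pa_l\mathsf a,\pa_l\mathsf b]
-\frac{\delta_{lN}}2\int_{x_N=0}\chi\mathsf a^{NN}(\pa_Nu)^2dx'+\OO(\e^2),
\label{po1}\\
\int\chi\,\mathsf S\,(Ru+\gamma u)\,dx
&=\II[R\mathsf a,(R+\gamma\e)\mathsf b]+\OO(\e^2).\label{po2}
\end{align}
The errors come from derivatives of $\chi$, on whose support $w\le C\e$.

Take $(\mathsf a,\mathsf b)=(A,J)$. By \eqref{lap2}, $JS=\mathsf S+O(\e h/r)$.
Also $Ru+\gamma u=O(\e h/r)$, and $Rf=\e\pa_Nf+O(r)$ for $f=\OO(1)$. Hence
\eqref{int} yields
\begin{equation}\label{Pform}
\begin{split}
P_l&=\II[\pa_lA,\pa_lJ]-\frac{\delta_{lN}}2\int_{x_N=0}\chi A^{NN}(\pa_Nu)^2dx'
+\OO(\e),\\
P_0&=\II[\pa_NA,\pa_NJ+\gamma J]+\OO(\delta).
\end{split}
\end{equation}

Each integral in \eqref{Pform} is $\OO(1)$ by \eqref{int}. Expand it in $\phi$,
using \eqref{uq} for $u^{q+1}=u\,u^q$. The quadratic terms are
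$\OO(\eta^2)=\OO(\delta)$. In the linear terms we may replace $g$ by $g_0$ and
$W$ by $\chi(B_0-\bar B_0)$ at the same cost. This defines $\mathcal B\phi$.

It remains to evaluate \eqref{Pform} for $u=W$. By \eqref{mom} and
\eqref{metric},
\begin{equation}\label{force}
\II[\pa_lA,\pa_lJ]
=\kappa J_K\Big(\frac{\ell^2}2\pa_lg^{ii}+\pa_l\log J\Big)_{x=0}+\OO(\delta)
=\kappa J_K\HH_l+\OO(\delta),
\end{equation}
and $\II[0,\gamma J]=-\kappa\gamma^2J_K+\OO(\delta)$. In the boundary integral,
\eqref{W} and \eqref{int} allow us to replace $A^{NN}$ by $\ell^{N-2}J_K$, and
$\pa_NW$ by
\[
2\pa_NB=2(N-2)\alpha_N(\rho\mu/\ell)^\gamma\,\e\,
(\rho^2\mu^2+\e^2+|x'|^2)^{-N/2}.
\]
Half of that integral is therefore $\beta J_K(\rho\mu)^{N-2}\e^{1-N}+\OO(\delta)$.
By \eqref{scales} we obtain, for $\phi=0$,
\[
P_l=\kappa J_K(\HH_l-\delta_{lN}\gamma^2\mu^{N-2})+\OO(\delta),\qquad
P_0=\kappa J_K(\HH_N-\gamma^2)+\OO(\delta).
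\]
By \eqref{H} the main terms vanish at $(\Phi,\ell,\mu)=(0,\ell_0,1)$. Let
$\mathcal A$ be their linearization there. It is triangular. The components
$1\le l<N$ determine $\Phi$, because $\JJ$ is invertible. The component $0$
then determines $\ell$, and the component $N$ determines $\mu$.
\end{proof}

\subsection{Approximation to an arbitrary order}\label{ss:it}
\begin{proof}[Proof of Proposition \ref{approx}]
Let $\vv$ have order $\eta$, and let $\vv'=(\pi',\phi')$ have order $\eta^s$,
$s\ge2$, where $\pi'$ stands for the first three entries. The family
$\vv+t\eta^{1-s}\vv'$, $t\in[0,1]$, has order $\eta$. So \eqref{S} and
\eqref{Pexp} apply to it, and they may be differentiated in $t$. Integrating
the derivative over $0\le t\le\eta^{s-1}$ gives
\begin{equation}\label{incr}
\begin{split}
S(\vv+\vv')-S(\vv)&=L_0\phi'+O_1(\eta^{s+1}w/r^2),\\
P(\vv+\vv')-P(\vv)&=\mathcal A\pi'+\mathcal B\phi'+\OO(\eta^{s+1}).
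\end{split}
\end{equation}

We show by induction on $s\ge2$ that some $\vv$ of order $\delta$ satisfies
\begin{equation}\label{ind}
S(\vv)=O_1(\eta^sw/r^2),\qquad P(\vv)=\OO(\eta^s).
\end{equation}
For $s=2$ take $\vv=0$. Given \eqref{ind}, apply Lemma \ref{linear} to
$-\eta^{-s}S(\vv)$ and let $\phi'$ be $\eta^s$ times the result. Put
$\pi'=-\mathcal A^{-1}(P(\vv)+\mathcal B\phi')$. Then $\vv'=(\pi',\phi')$ has
order $\eta^s$. By \eqref{incr}, at $\vv+\vv'$ we have
\[
S=\sum_{j=0}^Nc_j\Xi_j+O_1(\eta^{s+1}w/r^2),\qquad c_j=\OO(\eta^s),\qquad
P=\OO(\eta^{s+1}).
\]
The quantities $\rho P_l$ and $\e(P_0-P_N)$ are the integrals of $\chi JS$
against $\rho\,\pa_lu$ and $(x-\e e_N)\cdot\nabla_xu+\gamma u$. These test
functions are $O(h)$. On the support of the $\Xi_j$ they equal
$\ell_0^{-\gamma}(Z_l)_\rho$ and $\ell_0^{-\gamma}(Z_0)_\rho$, up to
$O(\eta h)$. The matrix $(\int\chi_0Z_jZ_l)_{0\le j,l\le N}$ is invertible,
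so $c_j=\OO(\eta^{s+1})$. Since $\Xi_j=O_1(w/r^2)$, this is \eqref{ind} for
$s+1$.
\end{proof}

\section{The existence result: proof of Theorem \ref{main}}\label{s:ex}

Fix $M\ge4$, and let $u$ and $F$ be given by Proposition \ref{approx}. We
return to the Euclidean metric by setting
\[
\tilde u=u\circ F^{-1},\qquad V_\e=q\tilde u^{q-1},\qquad
\tilde L=\Delta+V_\e .
\]
By Lemma \ref{power}, $0\le V_\e\le\e^{-4}$. The following spectral gap is
proved in Section \ref{s:lin}.

\begin{proposition}\label{gap}
For small $s$, the set of $\e\in[s/2,s]$ for which $\tilde L$ has a Dirichlet
eigenvalue of modulus at most $\e^{2n+2}$ has measure at most $Cs^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Put $m=4n+3$ and $M=(n+2)m$. Let $\mathcal G$ consist of the small $\e$ for
which there is no such eigenvalue. Summing over dyadic intervals gives the
bound on its complement.

Let $\e\in\mathcal G$, and let $\tilde L\phi=f$ with $\phi=0$ on $\pa\Omega$.
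Then $\|\phi\|_2\le\e^{-2n-2}\|f\|_2$, and
\[
\|\phi\|_\infty\le C\|\Delta\phi\|_{L^n}
\le C\e^{-4}\|\phi\|_\infty^{1-2/n}\|\phi\|_2^{2/n}+C\|f\|_\infty .
\]
Young's inequality gives $\|\phi\|_\infty\le\e^{-m}\|f\|_\infty$.

The error $\tilde S=\Delta\tilde u+\tilde u^q$ satisfies
$\|\tilde S\|_\infty\lesssim\e^M\rho^{-\gamma-2}$, and so
$\|\tilde S\|_\infty\le\frac12\e^{(n+1)m}$. The derivative of $s\mapsto s_+^q$
is H\"older continuous with exponent $q-1\in(2/n,1)$. Therefore
\[
\mathcal N(\phi)=(\tilde u+\phi)_+^q-\tilde u^q-V_\e\phi
\]
has Lipschitz constant at most $2\e^{2m}$ on the ball
$\|\phi\|_\infty\le\e^{nm}$. It follows that
$\phi\mapsto-\tilde L^{-1}(\tilde S+\mathcal N(\phi))$ is a contraction of this
ball. For its fixed point, $u_\e=\tilde u+\phi$ is a nonzero solution of
$-\Delta u_\e=(u_\e)_+^q$ with zero boundary values. It is classical by
elliptic regularity, and positive by the maximum principle.

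Finally $\|\Delta\phi\|_\infty\to0$, so $\|\nabla\phi\|_2\to0$. In
$|\nabla u|_g^2$, the terms containing $\pa_au=O(w)$ and the region
$\{\chi\ne1\}$ carry no energy in the limit, by \eqref{int}. So \eqref{mom}
gives $|\nabla u|_g^2\,dv_g\rightharpoonup N\kappa\,\delta_K=S_N^{N/2}\delta_K$.
Since $F$ tends to the identity, the theorem follows.
\end{proof}

\section{The linear theory: proof of Proposition \ref{gap}}\label{s:lin}

We work with the metric $g$, and put
\[
L=\Delta_g+qu^{q-1},\qquad
Q(\phi,\zeta)=\int_\Omega\big(\langle\nabla\phi,\nabla\zeta\rangle
-qu^{q-1}\phi\zeta\big)\,dv_g .
\]
Since $M\ge4$, the functions $S$, $\nabla S$ and $DS$ are $O(\e w/r)$. They
will be absorbed in the errors below. Since $\vv$ has order $\delta$, we have
$u=B_0+O_3(rh/\e)$ on $T$. Splitting at $r=\eta\e$ as in the proof of
\eqref{uq}, we also get
\begin{equation}\label{pot}
qu^{q-1}=V_0+O(\delta/r^2),\qquad
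u^q\log u=\chi B_0^p\log B_0+O(\delta h/r^2).
\end{equation}

\subsection{The approximate kernel}
On $T$ define
\[
\varphi_l=\pa_lu\quad(1\le l<N),\qquad\varphi_N=Ru+\gamma u,\qquad
\varphi_0=Du+\gamma(1+\e\pa_\e\log\ell)u .
\]
These functions vanish on $\pa\Omega$. By \eqref{DU},
\begin{equation}\label{phi0}
-2\gamma\varphi_0=\ell_0^{-\gamma}(Z_0)_\rho+O_2(rh/\e).
\end{equation}

\begin{lemma}\label{kernel}
For $0\le j\le N$ we have $L(\chi\varphi_j)=O(\e h/r^2)$. The integrals
$m_{jl}=-\int\chi\varphi_l\,L(\chi\varphi_j)J\,dx$ satisfy, up to
$\OO(\e\delta)$,
\[
m_{NN}=\kappa\gamma^2\e,\qquad m_{N0}=0,\qquad m_{00}=\tfrac12\kappa\gamma\e .
\]
\end{lemma}

\begin{proof}
Differentiate $\Delta_gu+u^q=S$, using \eqref{lap}. Up to $O(w/r)$, and for
any $f(y)=\OO(1)$,
\begin{align*}
L(\pa_lu)&=-(\pa_lg^{ij})\pa_{ij}u,&
L(Du)&=(2g^{ij}-Dg^{ij})\pa_{ij}u+\e u^q\log u,\\
L(Ru)&=(2g^{ij}-Rg^{ij})\pa_{ij}u,&
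L(\gamma fu)&=-(2-\gamma\e)fg^{ij}\pa_{ij}u .
\end{align*}
By \eqref{metric}, in each $L\varphi_j$ the coefficients of the second
derivatives of $u$ are $\OO(\e)$ on $K$. Freezing them at $x=\e e_N$, we obtain
\[
L\varphi_j=\e c_j^{il}(y)\pa_{il}u+\delta_{j0}\,\e u^q\log u+O(w/r),
\qquad c_j^{il}=\OO(1).
\]
The cut-off adds $O(w/r)$, and $w/r\le\e h/r^2$. This proves the first claim.

Now multiply by $\chi\varphi_0J$ and use \eqref{pot} and \eqref{phi0}. All
errors are $\OO(\e\delta)$ by \eqref{int}. Differentiating
$\int\pa_iU\pa_lU$, $\int U^{p+1}$ and $\int U^{p+1}\log U$ along the dilations
$\lambda^\gamma U(\lambda\xi)$ gives
\[
\int Z_0\,\pa_{il}U=0,\qquad\int Z_0U^p=0,\qquad
\int Z_0U^p\log U=\kappa\gamma^2 .
\]
The values of $m_{N0}$ and $m_{00}$ follow.

For $m_{NN}$, apply $R+\gamma+2$ to $JS=\pa_i(A^{ij}\pa_ju)+Ju^q+\mathcal Eu$.
The commutator $[R,\mathcal E]$ has the same structure as $\mathcal E$, so
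\[
-JL\varphi_N=\pa_i\big((RA^{ij})\pa_ju\big)+(RJ+\gamma\e J)u^q+O(\e h/r).
\]
By \eqref{po2} and \eqref{force},
\[
m_{NN}=\II[R^2A,(R+\gamma\e)^2J]+\OO(\e^2)
=\e\,\II[\pa_NA,\pa_NJ]+\OO(\rho)=\kappa\gamma^2\e+\OO(\e\delta).\qedhere
\]
\end{proof}

We normalize these functions, add the unstable direction, and assign a weight
$\lambda_j$ to each:
\[
\begin{array}{c|cccc}
j&1,\dots,N-1&N&0&*\\ \hline
\psi_j&\rho\chi\varphi_j&\delta\chi\varphi_N&-2\gamma\chi\varphi_0&
\ell_0^{-\gamma}\chi_\e(Z_*)_\rho\\
\lambda_j&\rho&\delta\sqrt\e&\sqrt\e&1
\end{array}
\]
The indices of $\psi_j$, $\lambda_j$ and $Z_j$ now take all $N+2$ values. On $T$,
\begin{equation}\label{psi}
\psi_j=O_2(h),\qquad\psi_j=\ell_0^{-\gamma}(Z_j)_\rho+O(rh/\e),\qquad
\langle\nabla y^a,\nabla\psi_j\rangle=O\big((\e+r)h/r\big).
\end{equation}
The last estimate holds because $g^{ai}=0$ on $K$. With $z_j=\int Z_j^2$, it
follows that
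\begin{equation}\label{gram}
\int\psi_j\psi_lJ\,dx=\rho^2\ell_0^2\big(z_j\delta_{jl}+\OO(\delta)\big).
\end{equation}
Note that $\sqrt\e\le C\delta^2$. So Lemma \ref{kernel}, \eqref{lap2} and
\eqref{pot} give
\begin{equation}\label{Lpsi}
L\psi_j=O(\delta\lambda_jh/r^2)\quad(j\ne*),\qquad
L\psi_*=\Lambda(\ell_0\rho)^{-2}\psi_*+O(\delta h/r^2).
\end{equation}

\subsection{The quadratic form}
Let $f=(\bar f,f^N,f^0,f^*)$, where $\bar f=(f^1,\dots,f^{N-1})$ is a section of
$NK$ and the other entries are functions on $K$. Put
\[
\psi(f)=\sum_jf^j\psi_j,\qquad
\|f\|_\e^2=\sum_j\int_K\rho^2|\nabla f^j|^2+\lambda_j^2|f^j|^2 ,
\]
where $\bar f$ is differentiated with the normal connection. Since
$\lambda_j\ge\rho$, a partition of unity reduces bilinear estimates in this
norm to a chart. For a function $f$ on a chart of $K$ and $\zeta\in H_0^1$,
integration by parts gives
\begin{equation}\label{key}
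Q(f\psi_j,\zeta)=\int_\Omega\psi_j\langle\nabla f,\nabla\zeta\rangle
-\zeta\langle\nabla f,\nabla\psi_j\rangle-f\zeta\,L\psi_j .
\end{equation}
Let $\sigma_N=\kappa\gamma^2$, $\sigma_0=2\kappa\gamma^3$ and
$\sigma_*=-\Lambda z_*$. Define the block diagonal form
\[
Q^0(f,f)=\kappa\rho^2\int_K\langle\JJ(\ell_0\bar f),\ell_0\bar f\rangle
+\sum_{j=N,0,*}\int_Kz_j\rho^2\ell_0^2|\nabla f^j|^2+\sigma_j\lambda_j^2|f^j|^2 .
\]

\begin{lemma}\label{reduced}
For fixed $f$ and $\tilde f$, the difference
$Q(\psi(f),\psi(\tilde f))-Q^0(f,\tilde f)$ and its derivative $\e\pa_\e$ are
$\lesssim\delta\|f\|_\e\|\tilde f\|_\e$ in absolute value.
\end{lemma}

\begin{proof}
We show that the difference is the integral over $K$ of a bilinear form in
$(\rho\nabla f^j,\lambda_jf^j)$ and
$(\rho\nabla\tilde f^l,\lambda_l\tilde f^l)$ with $\OO(\delta)$ coefficients.
This gives both assertions.

\emph{Step 1: pairs $(j,l)$ with $l\in\{N,0,*\}$ and $\lambda_j\le\lambda_l$.}
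By \eqref{key},
\[
Q(f^j\psi_j,\tilde f^l\psi_l)=\int_\Omega
\psi_j\psi_l\langle\nabla f^j,\nabla\tilde f^l\rangle
+\tilde f^l\langle\nabla f^j,\psi_j\nabla\psi_l-\psi_l\nabla\psi_j\rangle
-f^j\tilde f^l\psi_lL\psi_j .
\]
Integrate in $x$. The first term is evaluated as in \eqref{gram}. By
\eqref{psi}, the coefficient of the second is $\OO(\e\rho)$, and
$\e\le C\delta\lambda_l$. The coefficient of the third is again $\OO(\e\rho)$
if $1\le j<N$, by Lemma \ref{kernel}. The same lemma evaluates it for the pairs
$(N,N)$, $(N,0)$ and $(0,0)$, and \eqref{Lpsi} does so when $l=*$.

\emph{Step 2: the block of $\bar f$.} We have $\psi(\bar f)=\rho Xu$, where
$X=\chi\sum_{l=1}^{N-1}f^l\pa_l$ is tangent to $\pa\Omega$. Let $\Psi_s$ be the
flow of $X$ and $g_s=\Psi_s^*g$. The energy of $u\circ\Psi_{-s}$ for $g$ equals
that of $u$ for $g_s$. Differentiating twice,
\[
Q(Xu,Xu)-\int_\Omega S\,X^2u=\frac{d^2}{ds^2}\Big|_{s=0}
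\int_\Omega\Big(\frac12|du|^2_{g_s}-\frac{u^{q+1}}{q+1}\Big)dv_{g_s}.
\]
The term with $S$ has an $\OO(\delta)$ coefficient. Since $X$ does not
differentiate $\bar f$, the second $s$-derivatives of $dv_{g_s}$ and
$g_s^{-1}dv_{g_s}$ are quadratic in $(\bar f,\nabla\bar f)$, with $\OO(1)$
coefficients. Terms containing $\pa_au$ contribute $\OO(\rho)$. For the others
we use \eqref{mom} and the identity
$\det g_s=\det((g_s)_{ab})/\det(g_s^{ij})$. Up to a form with $\OO(\delta)$
coefficients, the right side becomes
\[
\kappa\frac{d^2}{ds^2}\Big|_{s=0}\int_K
\frac{\frac12\operatorname{tr}\mathsf M_s-\gamma}{\sqrt{\det\mathsf M_s}}
\,dv_{g_s|_K},\qquad\mathsf M_s=\ell^2(g_s^{ij})\big|_{x=0}.
\]
By \eqref{metric}, $\mathsf M_s$ is the identity to first order in $s$. As a
function of $\mathsf M$, the quotient has value $1$ and differential $0$ at
the identity. So it may be replaced by $1$. Replacing $g$ by the Euclidean
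metric changes the coefficients by $\OO(\delta)$. What is left is $\kappa$
times the second variation of the volume of $K$ in $\pa\Omega$ in the
direction $\ell_0\bar f$.
\end{proof}

\begin{lemma}\label{perp}
Let $\zeta\in H^1_0(\Omega)$ satisfy $\int\zeta\psi_jJ\,dx=0$ for all $j$ and
almost all $y$. Then
\[
|Q(\psi(f),\zeta)|\lesssim\delta\|f\|_\e\|\nabla\zeta\|_2,\qquad
Q(\zeta,\zeta)\ge c\|\nabla\zeta\|_2^2 .
\]
\end{lemma}

\begin{proof}
Since $\zeta=0$ on $\{x_N=0\}$, the inequalities of Hardy and Poincar\'e give
$\int\zeta^2r^{-2}dx\le C\int|\nabla_x\zeta|^2dx$ on the fibres of $T$. By
\eqref{int}, the norms of $h/r$ and $(\e+r)h$ in $L^2(dx)$ are at most $C$ and
$C\e\rho$. With \eqref{psi} and \eqref{Lpsi}, this bounds the last two terms of
\eqref{key}; the main part of $L\psi_*$ drops out by orthogonality. In the
first term, $\langle\nabla y^a,\nabla\zeta\rangle$ differs from
$g^{ab}(y,0)\pa_b\zeta$ by at most $C|x||\nabla\zeta|$. Differentiating the
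orthogonality relation gives
$\int\psi_j\pa_b\zeta\,J\,dx=-\int\zeta\,\pa_b(J\psi_j)\,dx$. So the first term
is $\lesssim\e\rho\|\nabla f\|_2\|\nabla\zeta\|_2$. This proves the first
inequality.

For the second, $qu^{q-1}\to0$ uniformly outside $T$. It is thus enough to
prove, on every fibre and for small $\e$,
\[
\int qu^{q-1}\zeta^2J\,dx\le(1-c)\int|\nabla'\zeta|^2J\,dx ,
\]
where $\nabla'$ is the gradient along the fibre. Suppose this fails for every
$c$. Then there are $\e\to0$, fibres and functions $\zeta$ for which the
integral on the right is $1$ and the left side is at least $1-o(1)$. Write
$\zeta=\ell_0^{-\gamma}\hat\zeta_\rho$. By Hardy's inequality, a subsequence
of $\hat\zeta$ converges weakly in $H^1_{\rm loc}$ to some
$\zeta_\infty\in D^{1,2}(\R^N)$. By \eqref{pot} and the decay of
$|\xi|^2U^{p-1}$,
\[
\int|\nabla\zeta_\infty|^2\le1\le\int pU^{p-1}\zeta_\infty^2 .
\]
By \eqref{psi},
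$|J\psi_j-\ell_0^{N-\gamma}(Z_j)_\rho|\lesssim\min(1,r/\e)h\le(r/\e)^{1/4}h$.
By \eqref{int}, $r(r/\e)^{1/4}h$ has norm at most $C\delta^{1/4}\rho^2$ in
$L^2(dx)$. So the orthogonality relations, divided by $\rho^2$, pass to the
limit and give $\int\zeta_\infty Z_j=0$ for all $j$. This contradicts
\eqref{nondeg}.
\end{proof}

\subsection{Small eigenvalues move with $\e$}
The first two $\e$-derivatives of $\tilde u$ are Lipschitz and vanish on
$\pa\Omega$. By the lower bound in Lemma \ref{power}, $\e\mapsto V_\e$ is
therefore $C^1$ with values in $L^\infty(\Omega)$.

\begin{lemma}\label{speed}
Let $\tilde\phi\in H_0^1(\Omega)$ satisfy $-\tilde L\tilde\phi=\tau\tilde\phi$,
with $\|\tilde\phi\|_2=1$ and $|\tau|\le\delta$. Then
$-\int_\Omega\pa_\e V_\e\,\tilde\phi^2\ge1$.
\end{lemma}

\begin{proof}
By \eqref{gram} we can write $\phi=\tilde\phi\circ F$ as $\psi(f)+\zeta$, with
$\zeta$ as in Lemma \ref{perp}. All these functions are $C^2$. Put
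$E=\|f\|_\e+\|\nabla\zeta\|_2$. Since $\|\psi(f)\|_2\lesssim\|f\|_\e$, we have
$1\lesssim E$.

Test the equation with $\zeta$ and with $\psi(\tilde f)$. Lemmas \ref{reduced}
and \ref{perp} give
\[
\|\nabla\zeta\|_2\lesssim\delta E,\qquad
|Q^0(f,\tilde f)|\lesssim\delta E\|\tilde f\|_\e\quad\text{for all }\tilde f .
\]
The blocks $N$ and $0$ of $Q^0$ are coercive, and $\JJ:H^1\to H^{-1}$ is
invertible. Hence $\|(\bar f,f^N,f^0,0)\|_\e\lesssim\delta E$, and $f^*$
carries almost all of $E$. Taking $\tilde f=(0,0,0,f^*)$ shows that the two
terms of the block $*$ cancel up to $o(E^2)$. Therefore
\[
E_*:=z_*\int_K\rho^2\ell_0^2|\nabla f^*|^2\ge cE^2 .
\]

Now extend $\phi=\psi(f)+\zeta$ to nearby values of $\e$. We keep $f$ and the
number $\tau$ fixed, and transport $\zeta$ so that $D\zeta=0$. Since $R$ is
tangent to $\pa\Omega$, any integrand $Y$ satisfies
\[
\e\pa_\e\int_\Omega Y\,dv_g=\int_\Omega\big(DY+\OO(1)Y\big)\,dv_g .
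\]
Apply this to \eqref{key}, where $L\psi_j=O(\lambda_jh/r^2)$ for all $j$, and to
$Q(\zeta,\zeta)$ and $\|\phi\|_2^2$. By \eqref{psi} and Hardy's inequality,
\[
|\e\pa_\e Q(\psi(f),\zeta)|+|\e\pa_\e Q(\zeta,\zeta)|
\lesssim E\|\nabla\zeta\|_2\lesssim\delta E^2,\qquad
\big|\e\pa_\e\|\phi\|_2^2\big|\lesssim E^2 .
\]
The form $Q^0$ depends on $\e$ only through $\rho$ and the $\lambda_j$, and
$\lambda_*=1$. So Lemma \ref{reduced} gives
\[
\e\pa_\e\big(Q(\phi,\phi)-\tau\|\phi\|_2^2\big)
=\frac{2(N-1)}{N-2}E_*+o(E^2)\ge cE^2\ge\e .
\]
In Euclidean coordinates the bracket is
$\int|\nabla\tilde\phi|^2-(V_\e+\tau)\tilde\phi^2$, with
$\tilde\phi=\phi\circ F^{-1}$. The variation of $\tilde\phi$ does not contribute
to its derivative, by the eigenvalue equation. So the left side equals
$-\e\int\pa_\e V_\e\,\tilde\phi^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Let $\tau_1(\e)\le\tau_2(\e)\le\cdots$ be the Dirichlet eigenvalues of
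$-\tilde L$. By min-max they are Lipschitz on $[s/2,s]$. Eigenfunctions
$\phi_\e$ and $\phi_{\e'}$ for $\tau_i(\e)$ and $\tau_i(\e')$ satisfy
\[
(\tau_i(\e')-\tau_i(\e))\int\phi_{\e'}\phi_\e
=-\int(V_{\e'}-V_\e)\phi_{\e'}\phi_\e .
\]
Take for $\phi_\e$ a subsequential limit of normalized $\phi_{\e'}$ as
$\e'\to\e$. Lemma \ref{speed} then shows that $\tau_i'\ge1$ wherever $\tau_i$
is differentiable and $|\tau_i|\le\delta$.

Consequently the truncation of $\tau_i$ at the levels $\pm2s^{2n+2}$ is
nondecreasing, and its derivative is at least $1$ almost everywhere on
$\{|\tau_i|\le s^{2n+2}\}$. This set therefore has measure at most
$4s^{2n+2}$. By Weyl's law for the Dirichlet Laplacian,
$\tau_i\ge c\,i^{2/n}-Cs^{-4}$, so the set is empty unless $i\le Cs^{-2n}$.
Summing over $i$ gives the bound $Cs^2$.
\end{proof}

\section{Appendix: proofs of Lemmas \ref{green} and \ref{power}}

The Dirichlet Green's function of a smooth bounded domain in $\R^n$, $n\ge3$,
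satisfies
\begin{equation}\label{G}
G(z,z')\simeq|z-z'|^{2-n}\min\Big(1,\frac{\theta(z)\theta(z')}{|z-z'|^2}\Big),
\end{equation}
see \cite{Wi} for the upper bound and \cite{Zh} for the lower bound. The same
holds for $g$, uniformly, because $F$ is uniformly bi-Lipschitz.

\begin{proof}[Proof of Lemma \ref{green}]
Suppose first that $|f|\le\omega/r^2$. Split $f$ into at most $C|\log\e|$
pieces $f_s$, supported in dyadic shells $\{s\le r<2s\}$ with $s\ge\rho$. Such
a shell meets a ball of radius $s'\ge s$ in volume at most $Cs^N(s')^k$. Hence
the integral of $|z-\cdot|^{2-n}$ over it is at most $Cs^N(s+r(z))^{2-N}$.

Where $r\le4s$, this gives $|G_gf_s|\le C\omega(s)\le C\omega(r)$. Where $r>4s$,
the minimum in \eqref{G} is at most $C(\e+s)/(\e+r)$, because
$\theta(z')\le C(\e+s)$ and $|z-z'|\ge r/2$. There
$|G_gf_s|\le C\omega(s)w(r)/w(s)\le C\omega(r)$, since $\omega/w$ is
nondecreasing in $r$. Summing, $|G_gf|\lesssim\omega$. Schauder estimates on
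the rescaled balls give the $C^{3,\alpha}$ bound.

Let $v=G_gf$, and let $\DD$ be a product of admissible fields. Then $\DD v$
vanishes on $\pa\Omega$ and solves $-\Delta_g\DD v=\DD f+[\DD,\Delta_g]v$. Its
existence follows from difference quotients along the flows of the fields,
which preserve $\overline\Omega$. The commutator is a sum of second order
operators with $\OO(1)$ coefficients, applied to $\DD'v$ for shorter products
$\DD'$. Induction on the length of $\DD$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{power}]
On $\{r\le2\rho\}$ we have $B^p\ge c\rho^{-\gamma-2}$ and $\theta\simeq\e$. The
part of this set within distance $2r(z)$ of a point $z$ has volume at least
$c\rho^Nr(z)^k$. So \eqref{G} gives
\[
W\ge ch\min(1,\e\theta/r^2)\ge cw\min(1,\theta/r).
\]
Since $\phi=O_3(\eta w)$ vanishes on $\pa\Omega$, we have
$|\phi|\lesssim\eta w\min(1,\theta/r)$. Thus $u\ge W/2$.

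Consider the rescaled ball centred at $z$. Put $\hat\theta=\theta/r(z)$ if
the ball is close to the boundary, and $\hat\theta=1$ otherwise. The functions
$\DD u$ vanish on $\pa\Omega$, so the quotients $\DD u/(w(z)\hat\theta)$ are
$\lesssim1$ in $C^{2,\alpha}$. Also $u/(w(z)\hat\theta)\ge c$.

Now $\DD(u^q)$ and $\DD(u^q\log u)$ are $u^q$ times polynomials in $\e$,
$\log u$ and the quotients $\DD'u/u$. The same holds for $\DD(u^{q-1})$, with
$u^{q-1}$ in place of $u^q$. Since $\alpha<p-1$, for each $j$ the functions
$\hat\theta^q\log^j\hat\theta$ and $\hat\theta^{q-1}\log^j\hat\theta$ are
uniformly bounded in $C^{1,\alpha}$ and $C^{0,\alpha}$ respectively. Finally
$|\log w|\lesssim1$ and $w^{q-1}\simeq w^{p-1}\le\rho^2/r^4$. The three
estimates follow.
\end{proof}

\end{document}
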